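\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{thmmain}{Theorem 1 (upper bound)}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\gl}[1]{\mathsf{#1}}
\newcommand{\tl}[1]{\textsf{#1}}
\newcommand{\No}{\mathrm{N}{:}}
\newcommand{\Ea}{\mathrm{E}{:}}
\newcommand{\So}{\mathrm{S}{:}}
\newcommand{\We}{\mathrm{W}{:}}

\begin{document}

\title{\Large Optimal Temperature Programming of Self-Assembled Squares\\ with Small and Large Temperature Ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kao and Schweller gave a tile set of constant size that assembles an $n\times n$ square from a sequence of $O(\log n)$ temperatures. They asked whether a larger temperature range lets the number of tile types and the number of temperatures be reduced together. We show that it does, and we determine by how much. For every $n$ and every range $R\ge 26$, the number of temperatures that is necessary and sufficient with $O(1)$ tile types is
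\[
\Theta\!\left(\frac{K(n)}{\log R}+\beta(n)\right).
\]
Here $K(n)$ is the Kolmogorov complexity of $n$, and $\beta(n)$ is the number of iterations of the busy beaver function needed to reach $n$. At constant range this replaces $O(\log n)$ by the optimal bound $\Theta(K(n))$. At range $n^{\varepsilon}$ the optimum is $\Theta(\beta(n))$, which is unbounded but grows more slowly than any unbounded nondecreasing computable function. One tile set serves all $n$ and $R$, and its glue strengths are nonnegative and depend only on $R$. We also determine the full tradeoff among tile types, number of temperatures and range, up to constant factors in the first two.
\end{abstract}

\section{Introduction}

In algorithmic self-assembly, a small collection of molecular parts is designed so that copies of them come together into a prescribed structure. Winfree's tile assembly model~\cite{Win} treats the parts as unit squares with glues on their sides. A structure grows from a seed, and a tile joins it when the glues it matches are at least as strong as a threshold called the temperature. The usual benchmark is the $n\times n$ square. At a fixed temperature, $O(\log n/\log\log n)$ tile types suffice~\cite{ACGH} and are needed for almost all $n$~\cite{RW}. Choosing a very high fixed temperature does not help~\cite{CDS}.

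The \emph{multiple temperature} model of Aggarwal et al.~\cite{Agg} lets the temperature vary over time, so that weakly held pieces can break off. Kao and Schweller~\cite{KS} used it to move the description of $n$ out of the tile set. Their bit-flip gadget records one bit per $O(1)$ temperature changes, and it yields a single tile set that builds every $n\times n$ square with $n\ge22$ from $O(\log n)$ temperatures. They proved this optimal for almost all $n$ when the temperatures are bounded by a constant, and they left the effect of a larger range open. Summers~\cite{Sum} built arbitrary shapes with a number of temperatures proportional to their Kolmogorov complexity. His shapes are scaled by a factor that depends on the running time of a program, so his theorem does not give a square of prescribed side. To our knowledge, $O(\log n)$ has remained the best bound for exact squares.

We replace it by a bound that is tight for each individual $n$ and each range $R\ge26$.

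\begin{center}
\begin{tabular}{l|c|c|c}
 & tile types & temperatures & range\\ \hline
Adleman et al.~\cite{ACGH} & $O(\log n/\log\log n)$ & $1$ & $O(1)$\\
Kao and Schweller~\cite{KS} & $O(1)$ & $O(\log n)$ & $O(1)$\\
this paper & $O(1)$ & $\Theta(K(n)/\log R+\beta(n))$ & any $R\ge26$\\
\quad in particular & $O(1)$ & $\Theta(K(n))$ & $26$\\
 & $O(1)$ & $O(\log n/\log\log n)$ & $O(\log n)$\\
 & $O(1)$ & $\Theta(\beta(n))=o(\log^* n)$ & $O(n^\varepsilon)$
\end{tabular}
\end{center}

The construction has three parts. First, the assembly grows a \emph{ruler} of rigid teeth that are held with increasing strengths. One rise in temperature knocks off an initial segment of the teeth, and the assembly reads off how many fell. Second, the numbers read so far are run as a program that computes the length of the next ruler. This accounts for the term $\beta(n)$, and we prove that no system can do better. Third, all computation takes place in a scaffold that hangs from the seed by one bond. The last temperature breaks that bond, so the computation need not fit inside the square.

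Several ingredients come from earlier work. The device that records whether a tooth fell is an adaptation of the bit-flip gadget of~\cite{KS}. Schweller, Winslow and Wylie~\cite{SWW} compared a high temperature with many weak contacts, and built large measuring structures recursively from small ones. They work at a single temperature in the two-handed model, where they obtain squares from $O(2^{\log^* n})$ tile types. Schweller~\cite{Sch} recently lowered this to $O(\log^* n)$. Also in the two-handed model, Chalk et al.~\cite{CLSW} obtain scaled shapes from $O(1)$ tile types by using a repulsive glue. These three results do not apply to the model studied here. Discarding auxiliary tiles appears in~\cite{Agg}, and discarding a whole computation appears in the enzyme model of Demaine et al.~\cite{DPSS}. Busy beaver growth was already exploited for squares in~\cite{RW}.

\vspace{0.1in}\noindent\textbf{Paper Layout:} Section~\ref{sec:basics} fixes the model and states the main theorem. Section~\ref{sec:prog} shows how a tile set can read a whole number from one temperature. Section~\ref{sec:squares} builds squares and proves the matching lower bound. Section~\ref{sec:trade} lets the number of tile types grow as well. Section~\ref{sec:future} lists open problems.

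\section{Basics and Main Result}\label{sec:basics}

\subsection{Definitions}

We use the model of~\cite{KS}. A \emph{tile type} is a unit square that cannot be rotated and has a glue on each side. A \emph{glue function} $G$ gives each glue a nonnegative integer strength, and the null glue has strength $0$. Two adjacent tiles are bound with strength $G(x)$ if both abutting sides carry the glue $x$, and with strength $0$ otherwise. An \emph{assembly} is a finite connected placement of tiles in $\mathbb Z^2$. A \emph{cut} divides its tiles into two nonempty sets, and the strength of the cut is the total strength of the bonds between them. A set of placed tiles is \emph{$\tau$-stable} if it has no cut of strength less than $\tau$. All logarithms have base $2$.

\subsection{The Multiple Temperature Model}

A \emph{system} consists of a tile set $T$, a seed tile, a glue function and a sequence $\langle\tau_1,\dots,\tau_k\rangle$ of positive integers. Its \emph{tile complexity} is $|T|$ and its \emph{temperature complexity} is $k$. It has \emph{range at most $R$} if no temperature or glue strength exceeds $R$.

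Assembly starts from the seed at $(0,0)$ and runs in $k$ phases. In phase $i$, two kinds of step may occur in any order:
\begin{itemize}
\item a tile attaches at an empty position where it binds with total strength at least $\tau_i$;
\item a cut of strength less than $\tau_i$ breaks, and the side without the seed is removed.
\end{itemize}
The phase finishes when no step is possible. The system \emph{uniquely assembles} an assembly, and its shape, if all phases finish under every choice of steps and the outcome is always that assembly. Attachment preserves $\tau_i$-stability. Hence nothing is removed during a phase once the assembly is stable.

\subsection{Kolmogorov Complexity and the Function $\beta$}

Fix a universal machine $U$ from nonempty binary strings to positive integers. Universality means that for every partial computable $\varphi$ there is a string $u$ with $U(u\pi)=\varphi(\pi)$ for all $\pi$. Let $K(n)$ be the length of a shortest $\pi$ with $U(\pi)=n$. Then $K(n)\le\log n+O(1)$; see~\cite{LV}. Define
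\[
B(w)=\max\bigl(\{2^w\}\cup\{x:K(x)\le w\}\bigr),\qquad
\beta(n)=\min\{i\ge1: B^i(1)\ge n\},
\]
where $B^i$ is the $i$-fold iterate. The function $B$ is a form of the busy beaver function. It is nondecreasing, and $K(B(w))\le w+O(1)$.

The function $\beta$ is unbounded, and $\beta(n)\le \log^* n+1$. In fact $\beta=o(f)$ for every unbounded nondecreasing computable $f$. To see this, let $F(i)$ be the least $n$ with $f(n)\ge i^2$. For large $i$ we have $K(F(i+1))\le i-1$, so $F(i+1)\le B(i-1)\le B^i(1)$. Thus $\beta(n)=i+1$ implies $n>F(i+1)$, and so $f(n)\ge\beta(n)^2$.

\subsection{Main Result}

\begin{theorem}\label{thm:main}
There are a tile set $T$ of size $O(1)$ with a fixed seed and, for each integer $R\ge26$, a glue function $G_R$, such that the following holds. For every $n\ge1$, the set $T$ with glue function $G_R$ uniquely assembles an $n\times n$ square with range at most $R$ and temperature complexity
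\[
O\!\left(\frac{K(n)}{\log R}+\beta(n)\right).
\]
Conversely, fix $t$. For all $n\ge1$ and $R\ge2$, every system with at most $t$ tile types and range at most $R$ that uniquely assembles an $n\times n$ square has temperature complexity $\Omega(K(n)/\log R+\beta(n))$. The constants do not depend on $n$ or $R$.
\end{theorem}

The strengths have to depend on $R$ if a large range is to be of any use. When all strengths are at most $\gamma$, a temperature above $4\gamma$ simply reduces the assembly to its seed.

\section{Programming a Tile Set with Rulers}\label{sec:prog}

Fix $R\ge26$ and put
\[
h=\lfloor R/2\rfloor,\qquad g=h+2,\qquad J=\lfloor (h-7)/2\rfloor .
\]
Then $J\ge3$ and $\log J=\Theta(\log R)$. We also fix integers $r\ge0$ and $\delta_0,\dots,\delta_r\in[0,J]$ with $\delta_0=0$. Theorem~\ref{thm:main} needs only $r=0$, and larger $r$ is used in Section~\ref{sec:trade}.

\subsection{Inputs, Outputs and Rigidity}

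Glues written with a hat are \emph{strong} and have strength $2h$. All other non-null glues are \emph{weak} and have strength $h$, except for the following.
\[
\begin{array}{c|ccccc}
\text{glue} & \gl b,\ \gl p & \gl e & \lambda,\ \lambda' & \sigma_i\ (0\le i\le r) & \kappa\\ \hline
\text{strength} & 2 & 3 & h+1 & h+2+2\delta_i & 2h-1
\end{array}
\]
We write a tile type as $\textit{inputs}\to\textit{outputs}$, naming the side of each glue. Unlisted sides are null. This notation is only an aid to the proofs. All our tile types obey three rules, as one can check from the tables below.
\begin{itemize}
\item Each glue is an output only on one fixed side, and an input only on the opposite side.
\item The seed has no input. Every other type has either one input, or two inputs of strength at most $h$ each.
\item No two types have the same inputs.
\end{itemize}
A type is \emph{supplied} at a position, at temperature $\tau$, if all its inputs are matched by outputs of neighboring tiles and have total strength at least $\tau$. An assembly is \emph{closed} if no input side faces an empty position. The next lemma is a simple form of local determinism~\cite{SW}.

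\begin{lemma}\label{lem:grow}
Let the temperature be $\tau>h$.
\begin{enumerate}
\item[(a)] At an empty position that no input side faces, a tile can attach if and only if it is supplied.
\item[(b)] Let $X$ be closed and $\tau$-stable, and let $Y$ arise from $X$ by finitely many attachments. Suppose that at each position outside $X$, the tiles of $Y$ supply no type other than the one that $Y$ has there, and no type at all if $Y$ is empty there. Then a phase that starts at $X$ always finishes, and it finishes at $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), only outputs face the position, so a tile can bind there only through its inputs. If it has two inputs, neither reaches $\tau$ alone.

In (b), every assembly reached is stable, and it is closed by (a). By induction it is contained in $Y$. If it is not all of $Y$, take the first tile it lacks in the sequence that builds $Y$. That tile can attach.
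\end{proof}

Call a set of tiles \emph{rigid} if it is $2h$-stable. An \emph{ear} on such a set is a path of at least two new tiles in which consecutive tiles are bound with strength at least $h$, and each end is bound to the set with strength at least $h$.

\begin{lemma}\label{lem:rigid}
A rigid set remains rigid when we add an ear, or a tile bound to it with total strength at least $2h$. A rectangle with both sides at least $2$ is rigid if all pairs of neighbors in it are bound with strength at least $h$.
\end{lemma}

\begin{proof}
A cut that splits the old set has strength at least $2h$. Any other cut severs all bonds of the added tile, or at least two bonds along the ear. The grid graph of the rectangle is $2$-edge-connected.
\end{proof}

\subsection{Sweeping Machines}

Computation is done by the standard zig-zag method~\cite{Win,CFS}. A \emph{sweeping machine} $M$ is deterministic. It has a finite state set $Q$ and a finite alphabet $\Gamma\supseteq\{0,1,\#\}$. Its tape is a word over $\Gamma$ between end markers $\triangleleft$ and $\triangleright$. The head crosses the whole tape alternately westward and eastward, and each state belongs to one direction. At a symbol $a\in\Gamma$, a move $(q,a)\mapsto(q',a')$ rewrites the symbol and changes the state. Some moves may be undefined.

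At the marker that ends a sweep, the current state $q$ determines what happens. The machine either \emph{turns} and starts the next sweep in a state $q'$, or \emph{extends} the tape at that end by one cell containing $\#$ and then turns. At the west end it may instead extend the tape and \emph{halt}. The machine starts with the tape $\triangleleft\,\triangleright$ and a westward state $q_0$. Its \emph{output} is the total number of westward extensions, including the halting one.

Each sweep becomes one row of tiles. States and tape symbols serve as weak glues.
\[
\begin{array}{l|l|l}
 & \text{westward state }q & \text{eastward state }q\\ \hline
\text{begin} & \So\hat q\to\We q,\ \No\triangleright
 & \So\hat q\to\Ea q,\ \No\triangleleft,\ \We\gl u_0\\
\text{move} & \Ea q,\ \So a\to\We q',\ \No a'
 & \We q,\ \So a\to\Ea q',\ \No a'\\
\text{turn} & \Ea q,\ \So\triangleleft\to\No\hat q',\ \We\gl u_0
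 & \We q,\ \So\triangleright\to\No\hat q'\\
\text{extend} & \Ea q,\ \So\triangleleft\to\No\#,\ \We\hat\xi_{q'}
 & \We q,\ \So\triangleright\to\No\#,\ \Ea\hat\xi_{q'}\\
 & \Ea\hat\xi_{q'}\to\No\hat q',\ \We\gl u_0,\ \So\gl v_0
 & \We\hat\xi_{q'}\to\No\hat q'\\
\text{halt} & \Ea q,\ \So\triangleleft\to\No\#,\ \We\hat\omega & \\
 & \Ea\hat\omega\to\So\gl v_1 &
\end{array}
\]
The seed and the two tiles of the first row, at $(0,0)$, $(0,1)$ and $(1,1)$, are
\[
\to\No\kappa,\ \We\lambda,\ \So\gl r';\qquad
\So\kappa\to\No\triangleleft,\ \We\gl u_1,\ \Ea\hat\xi_{q_0};\qquad
\We\hat\xi_{q_0}\to\No\hat q_0 .
\]
Westward extensions create an overhang. The space below it is filled by the types
\[
\tl{fill}_{xy}:\ \No\gl v_x,\ \Ea\gl u_y\to\So\gl v_x,\ \We\gl u_y\qquad(x,y\in\{0,1\}),
\]
except that $\tl{fill}_{11}$ has the south output $\hat\mu$ in place of $\gl v_1$. The last type of this group is $\tl{stop}$, which has the single input $\No\hat\mu$ and no outputs.

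Suppose $M$ halts with output $n$. The westmost tile of row $1$ shows $\gl u_1$ to the west, and that of each later row below the halting row shows $\gl u_0$. So the fill tiles complete the columns $-1,\dots,-n$ down to row $1$. The glue $\gl v_1$ runs down column $-n$, and $\gl u_1$ runs along row $1$. They meet at $(-n,1)$, and therefore $\tl{stop}$ is placed at $(-n,0)$.

\subsection{Teeth}

A machine receives information through \emph{probes}. A probe is a westward sweep that uses its own set of states and ends with a plain turn. During a probe the machine lays down \emph{slots}. A slot of type $(m,i)$, with $m\ge1$ and $0\le i\le r$, is a run of $m+4$ cells marked from west to east with
\[
\gl z'\ \ \gl z\ \ \gl f\ \ \gl p\ \ \underbrace{\gl b\cdots\gl b}_{m-1}\ \ \sigma_i .
\]
The probe is answered from outside by a \emph{level} $j\in\{1,\dots,J\}$. Before the next sweep, each slot is replaced by the word $\#\#x\#^{m+1}$, where the bit $x$ is $1$ exactly when $m+\delta_i\le j$. We require that the westmost slot of every probe have type $(1,0)$, so that its bit is always $1$. We also require that the next sweep reach this bit in a state that has no move on $0$.

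In tiles, a probe row has two \emph{gadget rows} on top of it. Inside a slot, the tiles of the probe row have the marks above as their north outputs. Outside the slots, each north output $x$ is replaced by $\hat\rho_{x,2}$ and is carried up by the \emph{risers}
\[
\So\hat\rho_{x,2}\to\No\hat\rho_{x,1}\qquad\text{and}\qquad \So\hat\rho_{x,1}\to\No x .
\]
The risers for the turn glue $x=\hat q'$ also have the output $\We\gl u_0$. The slots are covered by the following types.
\[
\begin{array}{ll@{\qquad}ll}
\tl{start}_i & \So\sigma_i\to\We\gl c,\ \No\gl d &
\tl{cap}_x & \So\hat{\gl n}_x\to\Ea\gl c',\ \No x\quad(x=0,1)\\
\tl{body} & \Ea\gl c,\ \So\gl b\to\We\gl c,\ \No\gl d &
\tl{roof} & \We\gl c',\ \So\gl d\to\Ea\gl c',\ \No\#\\
\tl{neck} & \Ea\gl c,\ \So\gl p\to\We\hat{\gl o},\ \No\gl d &
\tl{post} & \Ea\gl e,\ \So\gl z\to\We\gl c'',\ \No\hat\rho_{\#,1}\\
\tl{zero} & \Ea\hat{\gl o}\to\We\gl e,\ \No\hat{\gl n}_0 &
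\tl{prop} & \Ea\gl c'',\ \So\gl z'\to\No\hat\rho_{\#,1}\\
\tl{one} & \So\gl f\to\We\gl e,\ \No\hat{\gl n}_1 & &
\end{array}
\]
At temperature $g$, a slot of type $(3,i)$ is covered as follows.
\[
\begin{array}{|c|c||c|c|c|c|c|}
\hline
\text{riser} & \text{riser} & \tl{cap}_0 & \tl{roof} & \tl{roof} & \tl{roof} & \tl{roof}\\ \hline
\tl{prop} & \tl{post} & \tl{zero} & \tl{neck} & \tl{body} & \tl{body} & \tl{start}_i\\ \hline
\multicolumn{1}{c}{\gl z'} & \multicolumn{1}{c}{\gl z} & \multicolumn{1}{c}{\gl f} &
\multicolumn{1}{c}{\gl p} & \multicolumn{1}{c}{\gl b} & \multicolumn{1}{c}{\gl b} & \multicolumn{1}{c}{\sigma_i}
\end{array}
\]
The block of height $2$ and width $m+2$ to the east of the double line is the \emph{tooth}. It is rigid by Lemma~\ref{lem:rigid}. Until a row is built on top of it, its only outside bonds are $\sigma_i$, the $m$ bonds $\gl p$ and $\gl b$, and the bond $\gl e$. Their total strength, the \emph{hold} of the tooth, is
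\begin{equation}\label{eq:hold}
h+5+2(m+\delta_i).
\end{equation}
As in the bit-flip gadget of~\cite{KS}, the tile $\tl{one}$ needs a support, here $\tl{post}$, that can appear only after $\tl{zero}$ has taken its place.

Let $T_M$ consist of all the types above and the six square types of Section~\ref{sec:squares}. Its size is $O(|Q||\Gamma|+r)$. The square types play no part at temperatures above $h+1$. One of them has the single input $\lambda$, and each of the others needs an output of a square tile other than the seed.

\subsection{Reading a Number with Three Temperatures}

Suppose that $M$, after being given levels $j_1,\dots,j_\nu$, goes on to make another probe or to halt. Its \emph{record} $Y_\nu$ is the following assembly.
\begin{itemize}
\item It contains the seed, the first row, one row for each sweep made so far, and two gadget rows above each probe.
\item In the $\nu$ answered probes, each slot with bit $1$ contains $\tl{one}$ and $\tl{cap}_1$ in place of $\tl{zero}$ and $\tl{cap}_0$.
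\item If $M$ has made a further probe, all slots of that probe contain $\tl{zero}$ and $\tl{cap}_0$, and their teeth are called \emph{fresh}. The next row is present up to, but not including, the position above the westmost fresh cap.
\item The space under any overhang is filled. If $M$ has halted, $\tl{stop}$ is present.
\end{itemize}
The \emph{frame} of $Y_\nu$ consists of all its tiles except the seed and the fresh teeth.

\begin{lemma}\label{lem:frame}
The frame is rigid.
\end{lemma}

\begin{proof}
We build it from the tile at $(0,1)$ by Lemma~\ref{lem:rigid}. Machine tiles, risers, fill tiles and $\tl{stop}$ have inputs of total strength $2h$. We add each of them once the tiles providing its inputs are present. This accounts for everything except the slots and the rows that read them.

Each pair $\tl{post}$, $\tl{prop}$ is an ear on the probe row. After adding these pairs and their risers, we can add the reading row as far as the westmost slot's $\tl{post}$ column. That is all we need for an unanswered probe.

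For an answered probe, the rest of the reading row, as far as the tile above the riser for $\triangleright$, is an ear. The upper row of each tooth is an ear on the reading row. The tile $\tl{zero}$ or $\tl{one}$ has a strong bond to its cap. The remaining $m+1\ge2$ tiles of the lower row form an ear on the upper row.
\end{proof}

\begin{theorem}\label{thm:read}
The tile set $T_M$ uniquely assembles $Y_\nu$ under the temperature sequence
\[
\langle\, g,\ \ h+6+2j_1,\ h+3,\ g,\ \ \dots,\ \ h+6+2j_\nu,\ h+3,\ g\,\rangle .
\]
\end{theorem}

\begin{proof}
We use induction on $\nu$. We first follow $Y_{\nu-1}$ through two phases. We then treat the phase at temperature $g$, which also gives the base case. Write $j=j_\nu$.

\emph{Temperature $\tau=h+6+2j$.} We have $\tau\le2h-1$. A cut of strength less than $\tau$ cannot split the frame or a fresh tooth, since these are rigid. It cannot separate the frame from the seed, since $\kappa$ has strength $2h-1$. So it can only remove whole fresh teeth. Distinct teeth are not bound to each other. By~\eqref{eq:hold}, a tooth can be removed exactly when $m+\delta_i\le j$, whichever other teeth have already gone.

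No tile attaches during these removals. A position that was empty in $Y_{\nu-1}$ admitted no tile at temperature $g$, and it has gained no neighbors. A position vacated by a tooth is faced only by glues that made up part of the hold of that tooth, and that hold is less than $\tau$. Thus the phase removes exactly the teeth whose bit should be $1$.

\emph{Temperature $h+3$.} The assembly is stable, so nothing is removed. The only exposed input sides are the sides $\gl e$ of the posts in the vacated slots. The position next to such a post is faced by $\gl e$ and $\gl f$, of total strength $h+3$, and only $\tl{one}$ carries both. Lemma~\ref{lem:grow}(a) governs all other positions.

The types $\tl{body}$ and $\tl{neck}$ have inputs of total strength $h+2$, so they cannot attach. Consequently neither can $\tl{zero}$ or $\tl{roof}$. The attachments that do occur are these:
\begin{itemize}
\item $\tl{one}$ and then $\tl{cap}_1$ in each vacated slot;
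\item $\tl{start}_i$ in each vacated slot with $\delta_i\ge1$;
\item one tile of the reading row, above the westmost cap.
\end{itemize}
The reading row then waits for a missing $\tl{roof}$. No two of these attachments compete for a position, so the outcome is unique. It is a closed, $(h+3)$-stable assembly $X$ contained in $Y_\nu$.

\emph{Temperature $g$.} For $\nu=0$, let $X$ be the seed. We apply Lemma~\ref{lem:grow}(b) to $X$ and $Y_\nu$. The missing tiles of $Y_\nu$ can be attached in the order of their inputs: first the rest of the vacated teeth, then the later rows one at a time, and last the fill and $\tl{stop}$. Each has inputs of total strength at least $g$.

It remains to check that nothing else is supplied. A position of $Y_\nu\setminus X$ is faced by no outputs other than the inputs of its own tile, with three exceptions.
\begin{itemize}
\item A tile $\tl{zero}$ is also faced by $\gl f$. This does not supply $\tl{one}$, because $h<g$.
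\item The riser just east of a tooth's last $\tl{roof}$ is also faced by $\gl c'$. This supplies nothing without $\gl d$.
\item If the output is $1$, then $\tl{stop}$ is also faced by $\lambda$, and $h+1<g$.
\end{itemize}
An empty position of $Y_\nu$ is faced by at most one glue, which is weak, with two exceptions.
\begin{itemize}
\item The position above the westmost fresh cap is faced by a state and by $0$. The machine has no such move.
\item The position $(-1,0)$ is faced by $\lambda$ and possibly by $\gl v_0$. No type has both as inputs.
\end{itemize}
So the phase finishes at $Y_\nu$.
\end{proof}

It is convenient to describe machines at a higher level. A \emph{probing program} is a one-tape Turing machine over a fixed alphabet with two special instructions, each called from a single state. The instruction $\mathrm{output}(n)$ ends the run. The instruction $\mathrm{probe}(L)$, answered with level $j$, returns the numbers
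\[
a_i=\bigl|\{m:1\le m\le L,\ m+\delta_i\le j\}\bigr|\qquad(0\le i\le r).
\]
In particular $a_0=\min(j,L)$. The number $L$ may be far larger than $R$, in which case the longer teeth never fall.

\begin{lemma}\label{lem:compile}
A probing program with $s$ states can be simulated, with the same number of probes and the same output, by a sweeping machine with $O(s+r)$ states and an alphabet of constant size. This machine does not depend on $R$ or on the $\delta_i$.
\end{lemma}

\begin{proof}
Keep the program's tape, which we take to be infinite to the east only, with its head position marked. One round trip simulates one step, extending the tape eastward when needed.

For $\mathrm{probe}(L)$, a subroutine with $O(r+1)$ states appends $r+1$ groups of cells, each preceded by a separator. Group $i$, the $i$th \emph{ruler}, holds templates for slots of types $(1,i),\dots,(L,i)$ in this order. One placeholder symbol stands for all the $\sigma_i$. The probe sweep keeps the group number in its state, converts templates into slots, and copies all other cells. The next sweep passes the first separator and two further cells, and then enters a state with no move on $0$. Afterward the subroutine counts the $1$s in each group and returns.

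For $\mathrm{output}(n)$, write $n$ tally marks. In each round trip, erase one mark and extend the tape westward. Use the halting extension when no marks remain.
\end{proof}

\section{Building $n\times n$ Squares with the Fewest Temperatures}\label{sec:squares}

The square grows to the southwest of the seed. Its top row runs west until it meets $\tl{stop}$. The remaining rows are completed by the diagonal method of~\cite{RW}. These are the six square types.
\[
\begin{array}{ll@{\qquad}ll}
\tl{edge}_1 & \Ea\lambda\to\We\lambda',\ \So\hat{\gl a} &
\tl{step} & \Ea\gl a',\ \No\gl w\to\We\gl w',\ \So\hat{\gl a}\\
\tl{edge} & \Ea\lambda'\to\We\lambda',\ \So\gl w &
\tl{left} & \Ea\gl w',\ \No\gl w\to\We\gl w',\ \So\gl w\\
\tl{diag} & \No\hat{\gl a}\to\We\gl a',\ \Ea\gl r,\ \So\gl r' &
\tl{right} & \We\gl r,\ \No\gl r'\to\Ea\gl r,\ \So\gl r'
\end{array}
\]
For $n=4$ they assemble as follows.
\[
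\begin{array}{c|c|c|c|c|}
\cline{2-5}
\tl{stop} & \tl{edge} & \tl{edge} & \tl{edge}_1 & \text{seed}\\ \cline{2-5}
 & \tl{left} & \tl{step} & \tl{diag} & \tl{right}\\ \cline{2-5}
 & \tl{step} & \tl{diag} & \tl{right} & \tl{right}\\ \cline{2-5}
 & \tl{diag} & \tl{right} & \tl{right} & \tl{right}\\ \cline{2-5}
\end{array}
\]

\begin{lemma}\label{lem:square}
If $M$ outputs $n$ when given the levels $j_1,\dots,j_\nu$, then $T_M$ uniquely assembles an $n\times n$ square with $3\nu+3$ temperatures and range at most $R$.
\end{lemma}

\begin{proof}
Append the temperatures $h+1$ and $2h$ to the sequence of Theorem~\ref{thm:read}. That sequence produces $Y_\nu$, which is closed and has $\tl{stop}$ at $(-n,0)$.

\emph{Temperature $h+1$.} Only square types can attach. Indeed, the input of $\tl{one}$ has strength $h$. Every other non-square type has inputs of total strength at least $g$, and no square tile provides any of them. If such a type were supplied now, it would have been supplied in the previous phase.

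Row $0$ is filled from $(-1,0)$ to $(-n+1,0)$ by $\tl{edge}_1$ and copies of $\tl{edge}$. For $1\le i\le n-1$, row $-i$ receives $\tl{diag}$ at $(-i,-i)$, and copies of $\tl{right}$ from there east to column $0$. For $i\le n-2$ it also receives $\tl{step}$ at $(-i-1,-i)$, and copies of $\tl{left}$ from there west to column $-n+1$. No row extends farther, because there is no north input outside these columns. Row $-n+1$ contains no $\tl{step}$, so no further row begins. The only additional glue facing any of these positions is $\gl v_0$ above row $0$, and it supplies nothing. By Lemma~\ref{lem:grow}(b), the phase adds exactly the square $\{-n+1,\dots,0\}^2$. For $n=1$ it adds nothing, and the square is the seed.

\emph{Temperature $2h$.} All neighbors in the square are bound with strength at least $h$, so the square is rigid. The frame is rigid by Lemma~\ref{lem:frame}. The only bond between the two is $\kappa$, of strength $2h-1$. No tile can attach, because none could at temperature $h+1$. So the only possible step removes the whole frame. After that, each empty position touches at most one tile, and no strong glue is exposed. The phase therefore finishes with the square.
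\end{proof}

\begin{thmmain}
There is a tile set of size $O(1)$ that, for all $R\ge26$ and $n\ge1$, uniquely assembles an $n\times n$ square with range at most $R$ and $O(K(n)/\log R+\beta(n))$ temperatures. Its glue strengths depend only on $R$.
\end{thmmain}

\begin{proof}
Take $r=0$. For a binary string $u$, let $[u]$ be the integer with binary expansion $1u$. Consider the following probing program, which keeps an integer $w$ and a buffer. Initially $w=2$ and the buffer is empty.

\begin{quote}
Repeatedly call $\mathrm{probe}(2^w)$ and write $a_0=[u]$. If $u$ is nonempty, append it to the buffer. If $u$ is empty, treat the buffer as a \emph{message} and clear it. On the message $0\pi$, set $w:=U(\pi)$. On the message $1\pi$, output $U(\pi)$.
\end{quote}
This is one fixed program, so Lemma~\ref{lem:compile} gives one fixed tile set. By Lemma~\ref{lem:square}, it suffices to find $O(K(n)/\log R+\beta(n))$ levels on which the program outputs $n$.

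Put $N=\min(2^w,J)\ge3$ and $\ell=\lfloor\log(N+1)\rfloor-1$. Then $\ell\ge1$ and $\log N<\ell+2\le3\ell$. Every string $u$ of length at most $\ell$ has $[u]\le N$, so it is transmitted by the level $j=[u]$. Hence a message of $d$ bits, including its terminating probe, costs at most
\begin{equation}\label{eq:cost}
\frac{3d}{\log N}+2\quad\text{probes.}
\end{equation}

As long as $2^w<J$ and $w<n$, send $0\pi$, where $\pi$ is a shortest program for $B(w)$. This message has $w+O(1)$ bits, and $\log N=w$. By~\eqref{eq:cost} it costs $O(1)$ probes. After $i$ such messages we have $w=B^i(2)\ge B^i(1)$, so at most $\beta(n)$ of them are sent.

Then send $1\pi$, where $\pi$ is a shortest program for $n$. If $2^w\ge J$, then $N=J$ and the cost is $O(K(n)/\log R+1)$. Otherwise $\log N=w\ge n$. Since $K(n)\le\log n+O(1)$, the cost is then $O(1)$.
\end{proof}

The sequence in this proof uses shortest programs, and the frame can be enormously larger than the square. If one wants a sequence computable from $n$ and $R$, one can instead send explicit programs for $2^w$ and for $n$. The same proof then gives $O(\log n/\log R+\log^* n)$ temperatures.

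We turn to lower bounds. Part (a) of the next theorem is the description argument of~\cite{RW,KS}, with the range made explicit. Part (b) is a second obstruction, which holds however large the temperatures and strengths are. Its proof uses the observation of Chen, Doty and Seki~\cite{CDS} that attachment depends only on which sets of sides of a tile are strong enough.

\begin{theorem}\label{thm:lower}
There is a constant integer $c$ with the following property. Let $t,R\ge2$, and suppose that a system with at most $t$ tile types, $k$ temperatures and range at most $R$ uniquely assembles an $n\times n$ square. Then
\[
\text{(a)}\quad K(n)\le c\,\bigl(t\log t+(t+k)\log R\bigr),
\qquad\qquad
\text{(b)}\quad n\le B^{ck}(t).
\]
\end{theorem}

\begin{proof}
(a) The tile types and the seed can be written in $O(t\log t)$ bits. The at most $4t$ strengths and the $k$ temperatures take $O((t+k)\log R)$ bits. A fixed algorithm simulates one run of the system, which must finish, and prints the side of the resulting square.

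(b) Consider the following run. In phase $i$, first remove pieces until the assembly is $\tau_i$-stable, and call the result $X_i$. Then attach tiles according to a fixed computable rule. No further removal becomes possible, and by hypothesis the phase finishes. Let $S_i$ be the number of tiles at its end, put $S_0=1$, and let $x_i=\max(t,S_i)$.

The number $S_i$ can be computed from three pieces of data:
\begin{itemize}
\item the tile types, without strengths, in $O(t\log t)$ bits;
\item for each type and each of the $16$ sets of its sides, one bit saying whether the strengths on those sides sum to at least $\tau_i$;
\item the assembly $X_i$, which is connected and has at most $S_{i-1}$ tiles, in $O(S_{i-1}^2\log t)$ bits.
\end{itemize}
So $K(S_i)\le c_1x_{i-1}^3$ for an absolute constant integer $c_1$, and hence $S_i\le B(c_1x_{i-1}^3)$. Because $B(x)\ge2^x$, there is a constant $d$ such that $c_1x^3\le B^d(x)$ for all $x\ge2$. Thus $x_i\le B^{d+1}(x_{i-1})$. Since $x_0=t$, we get $n\le S_k\le B^{(d+1)k}(t)$.
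\end{proof}

For fixed $t$, part (a) gives $k=\Omega(K(n)/\log R)$. Since $t\le B^t(1)$, part (b) gives $\beta(n)\le ck+t\le(c+t)k$. This completes the proof of Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:cases}
With a sufficiently large constant number of tile types, the least temperature complexity of the $n\times n$ square is
\begin{enumerate}
\item $\Theta(K(n))$ for every constant range $R\ge26$;
\item $O(\log n/\log\log n)$ for range $\max(26,\lceil\log n\rceil)$;
\item $\Theta(\beta(n))$ for range $\max(26,\lceil n^\varepsilon\rceil)$ with $\varepsilon>0$ fixed, and also for unrestricted range.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first item, $n\le B(K(n))$ gives $\beta(n)\le K(n)+1$. The other two follow from $K(n)\le\log n+O(1)$ and $\beta(n)\le\log^*n+1$.
\end{proof}

The first item contains the $O(\log n)$ bound of~\cite{KS} and improves it for compressible $n$. For example, it gives $O(\log\log n)$ when $n$ is a power of two. The other two items improve that bound for all large $n$, and they answer the question of~\cite{KS} about temperature range. The third also shows that no range allows both complexities to be bounded.

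\section{Adding Tile Types}\label{sec:trade}

We now show that Theorem~\ref{thm:lower} has a converse for every number of tile types. Its two conditions therefore describe, up to constant factors in $t$ and $k$, exactly which squares can be built from given resources.

\begin{theorem}\label{thm:trade}
Let $t\ge2$, $k\ge1$ and $R\ge26$ be integers, and suppose that
\[
K(n)\le t\log t+(t+k)\log R\qquad\text{and}\qquad n\le B^k(t).
\]
Then some system with $O(t)$ tile types, $O(k)$ temperatures and range at most $R$ uniquely assembles an $n\times n$ square.
\end{theorem}

\begin{proof}
Split a shortest program for $n$ as $\pi_1\pi_2\pi_3$, where the parts may be empty and have lengths at most $\lceil t\log t\rceil$, $\lceil t\log R\rceil$ and $\lceil k\log R\rceil$. We store $\pi_1$ in the tile types, $\pi_2$ in the strengths, and $\pi_3$ in the temperatures.

\emph{Storing $\pi_1$.} We use the classical fact that $O(t)$ states can hold $t\log t$ bits~\cite{Cha}, whose tile analogue is in~\cite{ACGH}. Cut $\pi_1$ into $O(t)$ pieces $u$ of at most $\lfloor\log t\rfloor$ bits, so that $[u]<2t$. The program begins by writing these numbers $[u]$, and then $t$, in unary with separators. One chain of $O(t)$ states counts the separators already written. At the end of the written part, it jumps into a second chain of $2t$ states, each of which writes one tally mark. The entry point is chosen so that the next number is written. The program then writes a separator, rewinds and repeats. A constant number of further states recover $\pi_1$ and $t$ from the list.

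\emph{Storing $\pi_2$.} Since $\log J=\Theta(\log R)$, we can cut $\pi_2$ into $r=O(t)$ pieces $u_1,\dots,u_r$ with $[u_i]\le J$. Put $\delta_i=J-[u_i]$. If $L\ge J$, then $\mathrm{probe}(L)$ answered with level $J$ returns $a_i=[u_i]$ for all $i\ge1$. One probe thus reveals all of $\pi_2$.

\emph{The program.} Start with $w=t$, and collect messages from the numbers $a_0$ as in Section~\ref{sec:squares}. On the message $00\pi$, set $w:=U(\pi)$. On $01\pi$, output $U(\pi)$. On $10\pi$, call $\mathrm{probe}(2^w)$ once more, decode $\pi_2$ from $a_1,\dots,a_r$, and output $U(\pi_1\pi_2\pi)$. The program has $O(t)$ states, so Lemma~\ref{lem:compile} gives $O(t)$ tile types.

As before, replace $w$ by $B(w)$, at a cost of $O(1)$ probes, as long as $2^w<J$ and $w<n$. Because $B^k(t)\ge n$, this happens at most $k$ times. If now $2^w\ge J$, send $10\pi_3$, which costs $O(k)$ probes by~\eqref{eq:cost}, and answer the extra probe with level $J$. Otherwise $w\ge n$, and the message $01\pi_1\pi_2\pi_3$ costs $O(1)$ probes. In both cases the output is $n$ after $O(k)$ probes, and Lemma~\ref{lem:square} applies.
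\end{proof}

\section{Future Work}\label{sec:future}

Our proofs concern the model in which tiles attach one at a time. Kao and Schweller also obtained their $O(\log n)$ bound in the multiple tile model, where preassembled pieces may attach, and we do not know whether Theorem~\ref{thm:main} holds there. A second question is how many temperatures are needed when every intermediate assembly must have size polynomial in $n$. A resource-bounded form of $K(n)$ should then enter. A third is to find the least range at which $O(K(n))$ temperatures suffice, since we have not tried to optimize the constant $26$. Finally, our use of a large range relies on temperatures and strengths being exact integers. It would be useful to know what remains possible when they are subject to noise.

\small
\begin{thebibliography}{99}

\bibitem{ACGH} L.~Adleman, Q.~Cheng, A.~Goel, and M.-D.~Huang. Running time and program size for self-assembled squares. In \emph{Proc.\ 33rd STOC}, pages 740--748, 2001.

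\bibitem{Agg} G.~Aggarwal, Q.~Cheng, M.~H.~Goldwasser, M.-Y.~Kao, P.~Moisset de Espan\'es, and R.~T.~Schweller. Complexities for generalized models of self-assembly. \emph{SIAM J.\ Comput.}, 34(6):1493--1515, 2005.

\bibitem{Cha} G.~J.~Chaitin. On the length of programs for computing finite binary sequences. \emph{J.\ ACM}, 13(4):547--569, 1966.

\bibitem{CLSW} C.~Chalk, A.~Luchsinger, R.~Schweller, and T.~Wylie. Self-assembly of any shape with constant tile types using high temperature. In \emph{Proc.\ 26th ESA}, LIPIcs 112, pages 14:1--14:14, 2018.

\bibitem{CDS} H.-L.~Chen, D.~Doty, and S.~Seki. Program size and temperature in self-assembly. \emph{Algorithmica}, 72(3):884--899, 2015.

\bibitem{CFS} M.~Cook, Y.~Fu, and R.~T.~Schweller. Temperature 1 self-assembly: deterministic assembly in 3D and probabilistic assembly in 2D. In \emph{Proc.\ 22nd SODA}, 2011. arXiv:0912.0027.

\bibitem{DPSS} E.~D.~Demaine, M.~J.~Patitz, R.~T.~Schweller, and S.~M.~Summers. Self-assembly of arbitrary shapes using RNAse enzymes: meeting the Kolmogorov bound with small scale factor. In \emph{Proc.\ 28th STACS}, 2011. arXiv:1004.4383.

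\bibitem{KS} M.-Y.~Kao and R.~Schweller. Reducing tile complexity for self-assembly through temperature programming. In \emph{Proc.\ 17th SODA}, pages 571--580, 2006. arXiv:cs/0602010.

\bibitem{LV} M.~Li and P.~Vit\'anyi. \emph{An Introduction to Kolmogorov Complexity and Its Applications}. Springer, second edition, 1997.

\bibitem{RW} P.~W.~K.~Rothemund and E.~Winfree. The program-size complexity of self-assembled squares. In \emph{Proc.\ 32nd STOC}, pages 459--468, 2000.

\bibitem{Sch} R.~Schweller. Huge squares, hot tiles, tiny logs: $N\times N$ squares from $O(\log^*N)$ tile types in the high-temperature two-handed assembly model. arXiv:2612.04664, 2026.

\bibitem{SWW} R.~Schweller, A.~Winslow, and T.~Wylie. Nearly constant tile complexity for any shape in two-handed tile assembly. \emph{Algorithmica}, 81(8):3114--3135, 2019.

\bibitem{SW} D.~Soloveichik and E.~Winfree. Complexity of self-assembled shapes. \emph{SIAM J.\ Comput.}, 36(6):1544--1569, 2007.

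\bibitem{Sum} S.~M.~Summers. Reducing tile complexity for the self-assembly of scaled shapes through temperature programming. \emph{Algorithmica}, 63, 2012. arXiv:0907.1307.

\bibitem{Win} E.~Winfree. \emph{Algorithmic Self-Assembly of DNA}. PhD thesis, California Institute of Technology, 1998.

\end{thebibliography}

\end{document}
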